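# Integrability and Non-Integrability for Hamiltonian Systems with a Cone Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cone potential is a function on $\mathbb R^n$, bounded below, whose forces lie in a closed convex cone containing no line. Gutkin conjectured that the corresponding Hamiltonian systems are integrable. We determine what is true without confinement, convexity or decay assumptions.

Every smooth cone potential with no unbounded connected set of equilibria has $n$ smooth commuting first integrals, with complete flows, independent on an open dense set. If there are no equilibria and the cone is narrower than $\pi/2$, they are independent almost everywhere. If moreover the potential is unbounded above, the system is globally equivalent to free motion.

The value $\pi/2$ is exact. For every $n\ge2$ and $\theta>\pi/2$ we construct a real analytic cone potential of width less than $\theta$, without equilibria, all of whose $C^1$ first integrals are dependent on the energy on a set of positive measure. Its only analytic first integrals are functions of the energy. The non-integrability persists under perturbation.

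## 1. Introduction

Consider the Hamiltonian $H(p,q)=\frac12|p|^2+V(q)$ on $\mathbb R^{2n}$ and the system
$$\dot q=p,\qquad \dot p=-\nabla V(q).\tag{1.1}$$
By a *commuting family* of class $C^k$, $2\le k\le\infty$, we mean functions $F_1=H,F_2,\dots,F_n\in C^k(\mathbb R^{2n})$ with vanishing Poisson brackets and complete Hamiltonian vector fields. The system is *completely integrable* if it has such a family with everywhere independent gradients. This is the notion used by Gorni and Zampieri [3]. We call it *integrable almost everywhere*, or *densely integrable*, if the gradients are independent on an open set of full measure, or on an open dense set, respectively.

Let $\mathcal C$ be the closed convex cone generated by the forces $-\nabla V(q)$, and let
$$\mathcal D=\{w:\ w\cdot v\ge0\ \ \forall v\in\mathcal C\}$$
be its dual. The *width* of $\mathcal C$ is the largest angle between two of its nonzero vectors. We study *cone potentials*, defined as follows.

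**Hypothesis 1.1** *$V\in C^2(\mathbb R^n)$ is nonconstant and bounded below, and $\mathcal D$ has nonempty interior $\mathcal D^\circ$.*

The speed is then bounded on each trajectory, so the flow $\Phi^t$ is global. For $w\in\mathcal D$ the function $p(t)\cdot w$ is nondecreasing. Hence the asymptotic velocities $p_\pm=\lim_{t\to\pm\infty}p(t)$ exist.

Gutkin [7] proposed that the components of $p_+$ integrate the system. The main result of [3] (Theorem 9.1) confirms this under three additional assumptions:

1. each sublevel set of $V$ lies in a translate of $\mathcal D$;
2. the forces obey a lower bound which excludes equilibria and limits the width to $\pi/2$;
3. the derivatives of $V$ decay exponentially, or decay more slowly with $V$ eventually convex and its Hessian monotone.

It is also shown there that $p_+$ can be discontinuous. This leaves the question whether a general cone potential can be integrated by *some* choice of first integrals.

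<p align="center">* &emsp; * &emsp; *</p>

The answer has three parts.

**Dense integrability needs none of the three assumptions.** In Sections 2–4 we prove it for every smooth cone potential with no unbounded connected set of equilibria. For width less than $\pi/2$ and no equilibria we obtain integrability almost everywhere (Theorem 4.1).

**Complete integrability holds off the one-way motions.** Let $V$ be unbounded above and without equilibria. Remove the trajectories whose velocity stays forever in $\mathcal C$, or forever in $-\mathcal C$. In Section 5 we show that what remains is canonically equivalent to free motion (Theorem 5.1). Under the assumptions of [3] nothing is removed. The same is true for every such potential of width less than $\pi/2$. The equivalence is analytic when $V$ is, and in these cases it survives small compactly supported perturbations (Theorem 5.4).

**Beyond $\pi/2$, integrability can fail.** In Sections 6 and 7 we construct potentials without equilibria, of width arbitrarily close to $\pi/2$, that are not integrable almost everywhere by any $C^1$ functions. They fill an open set in the Whitney topology. The analytic ones have no analytic first integral besides functions of $H$ (Theorem 7.1). So in Theorem 4.1 "dense" cannot be replaced by "almost everywhere", nor "smooth" by "analytic".

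Section 8 contains examples and the cases left undecided. The integrals we construct are not the asymptotic velocities, and we do not extend the regularity theory of $p_+$ given in [3].

<p align="center">* &emsp; * &emsp; *</p>

After [3], Gorni and Zampieri obtained a canonical normal form for rapidly decaying potentials [4]. In [5] they treated wide cones for finite sums $\sum f_\alpha(q\cdot v_\alpha)$, and proved integrability, under decay conditions, on the invariant set where $p_+\in\mathcal D^\circ$. A survey is [6]. Special classes were treated by Oliva and Castilla [12] and Hubacher [8]. Moauro, Negrini and Oliva [11] proved real analytic integrability for exponential and inverse power potentials.

The negative results in [3] and [5] concern $p_+$ only. Those of Yoshida, Ramani, Grammaticos and Hietarinta [16] concern integrals in the complex domain. We know of no earlier cone potential without equilibria for which all choices of real first integrals fail.

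Several of our tools have precedents. Flat cut-offs were used to produce smooth integrals of scattering systems by Knauf and Taimanov [9], and by Mironov and Yin [10] for billiards in cones. Global sections appear in Féjoz, Knauf and Montgomery [2]. Differentiating a convex function along trajectories is a standard device of scattering theory [1].

The obstruction to analytic integrals in [9] is a hyperbolic set of bounded orbits. Our counterexample has no bounded orbits. Its obstruction comes from orbits that cannot be separated by invariant neighbourhoods, as in Ważewski's plane vector field without differentiable first integrals [14].

## 2. Cones and One-Way Motions

In Sections 2–5 we assume Hypothesis 1.1 and normalize $\inf V=0$. Fix $w_0\in\mathcal D^\circ$ and $c>0$ such that
$$v\cdot w_0\ge c|v|\qquad\forall v\in\mathcal C.\tag{2.1}$$
By duality, $u\notin-\mathcal C$ if and only if $u\cdot w>0$ for some $w\in\mathcal D$. Along any trajectory, $p(t)-p(s)\in\mathcal C$ for $s\le t$. We write $z=(p,q)$, and $\iota(p,q)=(-p,q)$ for time reversal.

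**Lemma 2.1** *Let $K$ be compact. As $s\to+\infty$, $V$ tends to $0$ uniformly on $K+sw_0+\mathcal D$, and to $\sup V$ uniformly on $K-sw_0-\mathcal D$.*

**Proof.** We have $V(q+w)\le V(q)$ for $w\in\mathcal D$. Given any $\bar q$, for large $s$ the first set lies in $\bar q+\mathcal D$ and the second in $\bar q-\mathcal D$. ◇

**Definition 2.2** *The set of one-way motions is $Z=Z_+\cup Z_-$, where*
$$Z_+=\{z:\ p(t,z)\in-\mathcal C\ \ \forall t\},\qquad Z_-=\iota Z_+.$$

These sets are closed and invariant. Since $p_+-p(t)\in\mathcal C$, we have $z\in Z_+$ exactly when $p_+(z)\in-\mathcal C$. Likewise $z\in Z_-$ exactly when $p_-(z)\in\mathcal C$.

**Lemma 2.3** *If $z\in Z_+$, then $q(t)\in q(0)-\mathcal C$ for $t\ge0$. As $t\to+\infty$, either $q(t)\cdot w_0$ decreases to $-\infty$, or $\Phi^tz$ converges to an equilibrium $(0,q^*)$.*

**Proof.** The first assertion follows by integration. By (2.1), $c|\dot q|\le-\dot q\cdot w_0$. If $q\cdot w_0$ is bounded below, the forward path has finite length and converges to some $q^*$. Then $p_+=0$. Since $\dot p\to-\nabla V(q^*)$, this limit vanishes too. ◇

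We shall use the canonical flow box construction twice. Put $\omega=dp\wedge dq$.

**Lemma 2.4** *Let $\Sigma$ be a hypersurface transversal to the flow. Suppose it has coordinates $(E,\eta,y)$, with $\eta,y\in\mathbb R^{n-1}$, such that $E=H|_\Sigma$ and $\omega|_\Sigma=d\eta\wedge dy$. Then $(t,z)\mapsto\Phi^tz$ is a local diffeomorphism on $\mathbb R\times\Sigma$, and it pulls $\omega$ back to $dE\wedge dt+d\eta\wedge dy$.*

**Proof.** The pullback is invariant under translations in $t$. Its restriction to $t=0$ is $d\eta\wedge dy$, and its contraction with $\partial_t$ is $-dE$. These properties determine it. ◇

## 3. Uniform Escape

Let $\Omega_+$ be the set of points having a neighbourhood on which $|q(t,\cdot)|\to\infty$ uniformly as $t\to+\infty$. Put $\Omega=\Omega_+\cap\iota\Omega_+$. Both sets are open and invariant.

**Hypothesis 3.1** *Every connected component of $\{q:\nabla V(q)=0\}$ is bounded.*

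This holds, in particular, when the equilibria are isolated or absent.

**Proposition 3.2** *Under Hypothesis 3.1, $\Omega$ is dense in $\mathbb R^{2n}$.*

**Proof.** The boundary of a closed set is nowhere dense. By time reversal it suffices to show that $\Omega_+$ contains every $z\notin\partial Z_+$.

If $z\notin Z_+$, then $p(t_0,z)\cdot w>0$ for some $t_0$ and some $w\in\mathcal D$. By continuity and monotonicity, $p(t,\cdot)\cdot w$ has a positive lower bound near $z$ for all $t\ge t_0$. Thus $z\in\Omega_+$.

Call a point of $Z_+$ *convergent* if it satisfies the second alternative of Lemma 2.3. We claim that the interior of $Z_+$ contains no such point. Granting this, on each closed ball in that interior $q(t,\cdot)\cdot w_0$ decreases pointwise to $-\infty$. The divergence is uniform by Dini's theorem, and the proposition follows.

We first show that the convergent points form a null set. Let $B_R$ be the compact set of points of $Z_+$ whose forward orbit stays in $|z|\le R$. The set $\Phi^tB_R$, $t\ge0$, is contained in $B_R$ and has the same measure. Therefore
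$$\int_{B_R}|p|\,dz=\int_{B_R}|p(t,z)|\,dz\longrightarrow0\qquad(t\to+\infty).$$
So $B_R$ is null, and the sets $B_R$, $R\in\mathbb N$, exhaust the convergent points.

Now suppose that an interior point $z$ of $Z_+$ converges to $(0,q^*)$. Approximating $z$ by non-convergent points and following the flow, we find non-convergent points $z_j\in Z_+$ with $z_j\to(0,q^*)$. Put $\varepsilon_j=|p(0,z_j)\cdot w_0|/c$, so that $0<\varepsilon_j\to0$. Along the forward trajectory of $z_j$, the quantity $p\cdot w_0$ is nondecreasing and nonpositive. Hence (2.1) gives
$$|p(t,z_j)|\le\varepsilon_j,\qquad\int_0^\infty|\nabla V(q(t,z_j))|\,dt\le\varepsilon_j.\tag{3.1}$$

Fix $R>0$ and stop these paths when they first reach distance $R$ from $q^*$. A subsequence converges in the Hausdorff metric to a connected compact set $\Gamma$, which joins $q^*$ to a point at distance $R$.

Suppose that $|\nabla V|\ge a>0$ on a ball of radius $2r$ centred on $\Gamma$. For large $j$ the trajectory spends time at least $r/\varepsilon_j$ in that ball. Then (3.1) gives $ar/\varepsilon_j\le\varepsilon_j$, which is absurd. Thus $\Gamma$ consists of critical points. Since $R$ is arbitrary, this contradicts Hypothesis 3.1. ◇

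**Proposition 3.3** *Suppose that there are no equilibria and that the width is less than $\pi/2$. If $\sup V=+\infty$, then $Z$ is empty. Otherwise the complement of $\Omega$ lies in the level set $\{H=\sup V\}$.*

**Proof.** The width assumption says that $\mathcal C\setminus\{0\}\subset\mathcal D^\circ$. By compactness there is $c'>0$ with $v-c'|v|w_0\in\mathcal D$ for all $v\in\mathcal C$. If $z\in Z_+$, Lemmas 2.3 and 2.1 then give $V(q(t))\to\sup V$. In particular $\sup V\le H(z)$, which proves the first assertion.

Points outside $Z_+$ belong to $\Omega_+$, as shown above. It remains to treat $z\in Z_+$ with $H(z)>\sup V$. In this case $u=-p_+(z)$ is nonzero, so $u\in\mathcal D^\circ$. Choose a closed ball $B\subset\mathcal D^\circ$ with centre $u$ and radius $r<|u|$. Choose $a>0$ with $v\cdot u'\ge a|v|$ for all $v\in\mathcal C$ and $u'\in B$.

For some $T$ and all $z'$ near $z$,
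$$|p(T,z')+u|<r/2,\qquad V(q(T,z'))>\sup V-ar/2.$$
As long as $-p\in B$, we have $\frac d{dt}V(q)=\dot p\cdot(-p)\ge a|\dot p|$. The variation of $p$ after time $T$ is therefore less than $r/2$, and $-p$ never leaves $B$. Hence $z\in\Omega_+$. Time reversal completes the proof. ◇

## 4. Integrability on a Dense Set

**Theorem 4.1 (Dense Integrability)** *Let $V\in C^{k+1}$, $2\le k\le\infty$, satisfy Hypotheses 1.1 and 3.1. Then (1.1) is densely integrable with integrals of class $C^k$. If there are no equilibria and the width is less than $\pi/2$, it is integrable almost everywhere.*

**Proof.** We construct a commuting family that is independent on an open subset of full measure in $\Omega$. Both assertions then follow from Propositions 3.2 and 3.3, since regular energy levels are null sets. For a set $B$, write $T(B)=\bigcup_t\Phi^tB$.

Every orbit in $\Omega$ has a point $z$ with $p\ne0$, say $p_n\neq0$. Near $z$, the hyperplane $q_n=\text{const}$ satisfies the assumptions of Lemma 2.4, with $\eta=(p_1,\dots,p_{n-1})$ and $y=(q_1,\dots,q_{n-1})$. Let $B$ be a small closed ball about $z$ in the coordinates $(E,\eta,y)$.

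The flow map $\mathbb R\times B\to\mathbb R^{2n}$ is proper, by uniform escape. Thus $T(B)$ is closed in $\mathbb R^{2n}$. The map is also injective when $B$ is small. Otherwise there would be returns to arbitrarily small balls. Their times would be bounded above by uniform escape, and away from zero by transversality. In the limit $z$ would be periodic, which is impossible in $\Omega$.

Cover $\Omega$ by the tubes of countably many such balls $B_1,B_2,\dots$, and set
$$U_i=\operatorname{int}B_i\setminus\bigl(T(B_1)\cup\dots\cup T(B_{i-1})\bigr),$$
the interior being taken in the section. The tubes $T(U_i)$ are open and disjoint. They cover $\Omega$ outside the null set $\bigcup_iT(\partial B_i)$. By Vitali's covering theorem, each $U_i$ is, up to a null set, a countable disjoint union of closed coordinate balls. We obtain balls $b_1,b_2,\dots$ whose tubes are closed and disjoint and fill $\Omega$ up to a null set.

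Consider one of them, of radius $r$. After a translation of $(\eta,y)$ its centre is $(E_0,0,0)$. In the interior of its tube define
$$I_j=\eta_j^2+y_j^2,\qquad f_j=\exp\Bigl(-I_j-\frac1{r^2-(E-E_0)^2-\sum_lI_l}\Bigr),\qquad 1\le j\le n-1.$$
Extend $f_j$ by zero. Since the tube is closed, $f_j\in C^k(\mathbb R^{2n})$. By Lemma 2.4, these functions commute with one another and with $H$.

We have $\partial f_j/\partial I_l=-f_j(\delta_{jl}+\kappa)$ with $\kappa>0$ independent of $j,l$. This matrix is invertible. So $H,f_1,\dots,f_{n-1}$ are independent in the open tube wherever all the $I_j$ are nonzero.

Let $f_j^{(m)}$ be the functions attached to $b_m$. Choose $\varepsilon_m>0$ so that all derivatives of $\varepsilon_mf_j^{(m)}$ of order at most $\min(k,m)$ are bounded by $2^{-m}$ on $|z|\le m$. Then
$$F_{j+1}=\sum_m\varepsilon_mf_j^{(m)}$$
is of class $C^k$ and can be differentiated term by term. At each point at most one index $m$ contributes to the differentials. Involution and the required independence follow.

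Finally, the Hamiltonian field of $F_{j+1}$ vanishes outside the open tubes. Inside one of them it preserves $E$ and the $I_l$, rotates the planes $(\eta_l,y_l)$, and translates $t$, all at constant rates. It is therefore complete. ◇

## 5. Complete Integrability and Persistence

**Theorem 5.1 (Normal Form)** *Let $V\in C^{k+1}$, $2\le k\le\infty$, satisfy Hypothesis 1.1, have no equilibria, and be unbounded above. Then there is a canonical $C^k$ diffeomorphism*
$$\mathbb R^{2n}\setminus Z\longrightarrow\{(P,Q)\in\mathbb R^{2n}:\ P_n>0\}$$
*under which $H=\frac12|P|^2$. It is analytic if $V$ is. If $Z$ is empty, the system is completely integrable.*

**Proof.** *A convex function.* Put
$$\psi(q)=\log\int_{\mathcal D}e^{q\cdot w-|w|^2/2}\,dw,\qquad\varphi(q)=w_0\cdot q+\psi(q).$$
These functions are analytic. The gradient and Hessian of $\psi$ are the mean and covariance of the standard Gaussian centred at $q$ and conditioned on $\mathcal D$. Consequently:

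- $\nabla\varphi\in w_0+\mathcal D\subset\mathcal D^\circ$, and $\nabla^2\varphi$ is positive definite;
- $\nabla^2\varphi(q)$ tends to the identity as $\operatorname{dist}(q,\mathbb R^n\setminus\mathcal D)\to\infty$.

Since $\psi$ is convex and at most $|q|^2/2+\text{const}$, its gradient grows at most linearly. For $w\in\mathcal D^\circ$, Jensen's inequality on a small ball centred at $w$ gives a constant $c_w$ with
$$\varphi(q)\ge(w_0+w)\cdot q-c_w\qquad\forall q.\tag{5.1}$$

*A section.* Let $G(p,q)=p\cdot\nabla\varphi(q)$ and $\Sigma=\{G=0\}$. Along (1.1) we have $\frac d{dt}\varphi(q)=G$ and
$$\dot G=\nabla^2\varphi\,p\cdot p-\nabla V\cdot\nabla\varphi>0.\tag{5.2}$$
Thus a trajectory meets $\Sigma$ at most once, and transversally. On $Z$ the function $G$ cannot change sign along a trajectory, so one-way motions miss $\Sigma$.

If $p_+\notin-\mathcal C$, there is $w\in\mathcal D^\circ$ with $p_+\cdot(w_0+w)>0$. By (5.1), $\varphi(q(t))\to+\infty$ as $t\to+\infty$. The same holds as $t\to-\infty$ if $p_-\notin\mathcal C$. Hence every trajectory outside $Z$ meets $\Sigma$.

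*Coordinates on the section.* The Hamiltonian flow of $G$,
$$\frac{dq}{ds}=\nabla\varphi(q),\qquad\frac{dp}{ds}=-\nabla^2\varphi(q)\,p,$$
is complete and preserves $\Sigma$. By (5.2), $dH/ds<0$.

For $s\le0$ we have $q(s)\in q(0)+sw_0-\mathcal D$, so $H\to+\infty$ as $s\to-\infty$, by Lemma 2.1. For $s\ge0$ we have $q(s)\in q(0)+sw_0+\mathcal D$. As $s\to+\infty$, then, $V\to0$ and $\nabla^2\varphi$ tends to the identity, which forces $p\to0$. So $H$ maps each orbit of $G$ diffeomorphically onto $(0,\infty)$.

Fix $v\in\mathcal C\setminus\{0\}$. Since $v\cdot\nabla\varphi\ge v\cdot w_0>0$, each orbit of $G$ in $\Sigma$ crosses
$$\Sigma_0=\Sigma\cap\{q\cdot v=0\}$$
exactly once, transversally. Let $y$ and $\eta$ be the components of $q$ and $p$ in an orthonormal basis of $v^\perp$. The equation $G=0$ determines the remaining component of $p$. Thus $(\eta,y)\in\mathbb R^{2n-2}$ are global coordinates on $\Sigma_0$, and $\omega|_{\Sigma_0}=d\eta\wedge dy$.

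Extend $\eta,y$ to $\Sigma$ as constants of the flow of $G$. That flow preserves $\omega$, and its generator lies in the kernel of $\omega|_\Sigma$. Hence $\omega|_\Sigma=d\eta\wedge dy$, and $(H,\eta,y)$ identifies $\Sigma$ with $(0,\infty)\times\mathbb R^{2n-2}$.

*Conclusion.* By Lemma 2.4, $(E,\eta;t,y)$ are global canonical coordinates on $\mathbb R^{2n}\setminus Z$, with $E=H>0$ and all other variables unrestricted. The functions $H,\eta_1,\dots,\eta_{n-1}$ are independent and commute. Their flows are translations in $(t,y)$. To obtain the stated form, put
$$P=\sqrt{2E}\,\frac{(\eta,1)}{\sqrt{1+|\eta|^2}}$$
and define $Q$ by $Q\cdot dP=t\,dE+y\cdot d\eta$. The regularity follows from that of the flows and from the implicit function theorem. ◇

When $Z$ is empty we say that the system has a *global normal form*.

**Corollary 5.2** *Let $V\in C^{k+1}$ be a cone potential without equilibria, of any width. Suppose that, for every $\bar q$, $V(q)\to+\infty$ as $|q|\to\infty$ within $\bar q-\mathcal C$. Then the system has a global normal form.*

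**Proof.** Clearly $\sup V=+\infty$. By Lemma 2.3, a point of $Z_+$ would give an unbounded path in $q(0)-\mathcal C$ on which $V$ is bounded. ◇

The set $(\bar q-\mathcal C)\cap(\tilde q+\mathcal D)$ is always bounded, because $(-\mathcal C)\cap\mathcal D=\{0\}$. So Corollary 5.2 applies to every potential on $\mathbb R^n$ covered by [3, Theorem 9.1].

**Corollary 5.3** *A cone potential of class $C^{k+1}$ and width less than $\pi/2$ has a global normal form if and only if it has no equilibria and is unbounded above.*

**Proof.** Sufficiency follows from Proposition 3.3 and Theorem 5.1. Conversely, in the normal form $dH$ never vanishes and all nonempty energy levels are contractible. If $V$ is bounded, the high energy levels are diffeomorphic to $S^{n-1}\times\mathbb R^n$. ◇

**Theorem 5.4 (Persistence)** *Assume the hypotheses of Theorem 5.1, with $Z$ empty, and let $K\subset\mathbb R^n$ be compact. There is $\varepsilon>0$ such that $V+f$ has a $C^k$ global normal form whenever $f\in C^{k+1}$ is supported in $K$ and $\sup|\nabla f|<\varepsilon$.*

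**Proof.** Keep $\varphi$ and $G$, and let $\varepsilon=\min_K(-\nabla V\cdot\nabla\varphi/|\nabla\varphi|)>0$. Then (5.2) holds for $V+f$. The limits of the energy along the flow of $G$ are unchanged. It remains to check that every perturbed trajectory meets $\Sigma$.

Suppose that $G<0$ for all $t$. Then $\int_0^\infty\dot G\,dt<\infty$. The speed is bounded, and $\dot G$ has a positive lower bound while $q$ is within distance 1 of $K$. So the trajectory eventually leaves $K$ for good. From then on it is a trajectory of $V$, along which $G$ eventually becomes positive. This is a contradiction. The case $G>0$ follows by time reversal. ◇

## 6. Mirrors

From now on $n\ge2$. The counterexample imitates a billiard with infinitely many mirrors. Each mirror makes a beam of trajectories more nearly parallel and passes almost all of it to the next. Small dents in the mirror divert a few trajectories to a wall, which sends them back along prescribed trajectories of the beam.

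We first explain how to replace mirrors by potentials. Fix a smooth function $S$ with $S=1$ on $(-\infty,-1]$, $S=0$ on $[0,\infty)$, and $S'<0$ on $(-1,0)$. The next lemma is an elementary case of the results of Rapoport, Rom-Kedar and Turaev [13].

**Lemma 6.1** *Let $V^\sigma$, $\sigma>0$, be smooth potentials vanishing outside a closed set $O$. Consider a billiard trajectory on $[0,T]$, of speed less than 2, that meets $O$ only at finitely many transversal reflections in $(0,T)$. Suppose that in a fixed neighbourhood of each reflection point*
$$O=\{s\le0\},\qquad V^\sigma=3S(s/\sigma)\quad\text{for small }\sigma,$$
*with $s$ smooth and $\nabla s\neq0$. If $\sigma\to0$ and the initial data tend to those of the billiard trajectory, then the positions converge uniformly on $[0,T]$ and the velocities converge at time $T$.*

**Proof.** Outside $O$ the motion is free. Near a reflection point, let $q_\sigma$ and $t_\sigma$ be the point and time of entry into $O$. Substitute $q=q_\sigma+\sigma X$ and $t=t_\sigma+\sigma\tau$. The equation converges, in $C^1$ on compact sets, to
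$$X''=-3S'(\nu\cdot X)\,\nu,$$
where $\nu$ is the value of $\nabla s$ at the reflection point.

In this equation the tangential velocity is constant. The normal motion has energy in $(0,3)$, so it leaves the layer in finite time with its velocity reversed. By continuous dependence, the original trajectory leaves $O$ after time $O(\sigma)$, with velocity tending to the reflected one. Apply this to each reflection in turn. ◇

Since the initial data may vary with $\sigma$, the convergence is uniform on compact families of such trajectories.

Write $q=(q',q_n)$ and regard $q_n$ as height. Let $e_1,\dots,e_n$ be the standard basis, and set
$$e(\alpha)=\frac{e_1-\alpha e_n}{\sqrt{1+\alpha^2}},\qquad
\mathcal U(\gamma)=\{u:\ |(u_2,\dots,u_{n-1})|<u_1,\ \ -\gamma u_1<u_n<0\}.$$
Fix a smooth cut-off $0\le\chi\le1$ on $\mathbb R^{n-1}$, equal to 1 near 0 and supported in the open unit ball. Fix $C_0\ge1$ such that $|\nabla(\chi(q')\,\xi\cdot q')|\le C_0|\xi|$ for all $\xi\in\mathbb R^{n-1}$.

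Let $0<\alpha_0<1/10$ and $\alpha_i=2^{-i}\alpha_0$. For each $i$ we make the following three choices. We omit the index, writing $\alpha=\alpha_i$.

**The floors.** The paraboloid $|q|-q\cdot e(\alpha/2)=1$ reflects rays from the origin into the direction $e(\alpha/2)$. The ray of direction $e(\alpha)$ meets it at a point $P_0$. The tangent hyperplane there is
$$q_n=-b-\beta q_1,\qquad b>0,\quad\alpha/2<\beta<\alpha.$$
Choose $\mu>0$ with $4\mu<\min(\alpha-\beta,\beta-\alpha/2)$. An *$i$-floor* is a smooth function $h(q')$ with $|\nabla h+\beta e_1|\le2\mu$ everywhere.

For any $i$-floor, $q_n-h(q')$ is strictly decreasing along rays with direction near $e(\alpha)$. It is strictly increasing along rays with direction in $\mathcal U(\beta-4\mu)$, because there $|u'|<2u_1$. The rates are bounded away from zero on compact sets of such directions.

**The model mirror.** Cut off the difference between the paraboloid and its tangent hyperplane in a small ball about $P_0'$. This gives a smooth function $g$ whose graph agrees with the paraboloid near $P_0$, and such that
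$$g=-b-\beta q_1\ \text{ near }0,\qquad|\nabla g+\beta e_1|\le\frac\mu{2C_0}.\tag{6.1}$$

**The directions.** For unit vectors $u,d$, let $\xi(u,d)=-(d-u)'/(d-u)_n$. A graph with this gradient reflects $u$ into $d$. Since $\xi(e(\alpha),e(\alpha/2))=-\beta e_1$, we can choose
$$\alpha/2<\gamma<\alpha^*<\beta-4\mu$$
and open spherical neighbourhoods $N$ of $e(\alpha)$ and $N^*\subset\mathcal U(\beta-4\mu)$ of $e(\alpha^*)$, so that
$$|\xi(u,d)+\beta e_1|\le\frac\mu{2C_0}\qquad(u\in N,\ d\in N^*).\tag{6.2}$$

Restoring the indices, put $\gamma_{-1}=2\alpha_0$ and note that $\gamma_{i-1}>\alpha_i$. Shrink $N_i$ so that:

- $\overline N_i\subset\mathcal U(\gamma_{i-1})$;
- rays with direction in $\overline N_i$ descend relative to every $i$-floor;
- those among them that start at the origin hit the graph of $g_i$ in the interior of its paraboloidal part.

The actual floors $h_0,h_1,\dots$ will be chosen inductively. They determine open regions
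$$\mathcal R_0=\{q_1>0,\ q_n<0\},\qquad
\mathcal R_{i+1}=\{q\in\mathcal R_i:\ q_1>i+1,\ \ q_n>h_i(q'),\ \ q_n>-\gamma_iq_1\}.$$
By induction,
$$\mathcal R_i+\mathcal U(\gamma_{i-1})\subset\mathcal R_i.\tag{6.3}$$
An *$i$-beam* is a compact subset of the open set
$$\mathcal B_i=\{(p,q):\ q\in\mathcal R_i,\ \ 1<|p|<2,\ \ p/|p|\in N_i\}.$$

**Proposition 6.2** *Suppose that $h_0,\dots,h_{i-1}$ have been chosen. Let $Y$ be an $i$-beam with positions in $|q|<R$, and let $\delta>0$. Then there are*

- *an $i$-floor $h_i$ and positive numbers $L,\sigma,T,\varepsilon$,*
- *a relatively open set $W\subset Y$ of measure less than $\delta$,*
- *an $(i+1)$-beam $Y'$ and a compact set $K\subset\mathcal R_i$,*

*with the following properties. The function*
$$V_i=3S\Bigl(\frac{q_n-h_i(q')}\sigma\Bigr)+3S\Bigl(\frac{L-q\cdot e(\alpha_i^*)}\sigma\Bigr)S\Bigl(\frac{q_n+\gamma_iq_1}\sigma\Bigr)\tag{6.4}$$
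*vanishes for $|q|\le R$. For every $C^2$ potential $V$, bounded below, with $|V-V_i|+|\nabla V-\nabla V_i|\le\varepsilon$ on $K$:*

*a) $\Phi^T(Y\setminus W)\subset Y'$, and the positions of these trajectories stay in $K$ for $0\le t\le T$;*

*b) if $z,\bar z\in Y$ and $H(z)=H(\bar z)$, there are points $\zeta,\bar\zeta$ within distance $\delta$ of $z,\bar z$ such that $\iota\bar\zeta$ lies on the orbit of $\zeta$.*

**Proof.** *Step 1: the mirror.* Put $h^0(q')=\ell\,g(q'/\ell)$. By (6.1), for large $\ell$ the set $\{q_n\le h^0+1\}$ misses the ball $|q|\le R$.

Consider rays starting in this ball with direction in $\overline N_i$. After division of all lengths by $\ell$, their starting points tend to the focus of the paraboloid as $\ell\to\infty$. Their directions after reflection in the graph of $h^0$ therefore tend uniformly to $e(\alpha_{i+1})$. Fix $\ell$ so that these directions lie in $N_{i+1}$.

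*Step 2: the selected rays.* The pairs in $Y\times Y$ with equal speeds form a compact set. Choose finitely many pairs $(z_j,\bar z_j)$ in $\mathcal B_i\cap\{|q|<R\}$, each with equal speeds, that approximate every such pair to within less than $\delta/2$ in both components. Moving their positions slightly, we arrange that their impact points $P_j,\bar P_j$ on the mirror are all distinct. Let $u_j,\bar u_j$ be their directions.

Let $W$ consist of the points of $Y$ whose impact point projects into an open ball of radius $\rho$ about some $P_j'$ or $\bar P_j'$. For fixed $p$, the positions leading to a given impact point lie on a line. Since $n\ge2$, the measure of $W$ tends to zero with $\rho$. Fix $\rho<1$ so that this measure is less than $\delta$ and the balls are disjoint.

*Step 3: the wall and the dents.* For large $L$, join $P_j$ to $\bar P_j$ by the broken line that reflects in the hyperplane $q\cdot e(\alpha^*)=L$. Its vertex is $M_j=Le(\alpha^*)+O(1)$. The directions $d_j,\bar d_j$ of $M_j-P_j$ and $M_j-\bar P_j$ therefore lie in $N^*$ when $L$ is large.

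Define $h_i$ by adding to $h^0$ all the terms
$$\chi\Bigl(\frac{q'-P_j'}\rho\Bigr)\bigl(\xi(u_j,d_j)-\nabla h^0(P_j')\bigr)\cdot(q'-P_j')$$
and the corresponding terms with bars. By (6.1) and (6.2), each has gradient at most $\mu$ and absolute value less than 1. Their supports are disjoint, so $h_i$ is an $i$-floor.

The new graph still passes through $P_j$ and $\bar P_j$. There it reflects $u_j$ into $d_j$ and $\bar u_j$ into $\bar d_j$. Rays from $Y\setminus W$ are reflected exactly as before, because a descending ray crosses a floor only once.

Consider the billiard outside $O=O_1\cup O_2$, where
$$O_1=\{q_n\le h_i(q')\},\qquad O_2=\{q\cdot e(\alpha^*)\ge L,\ \ q_n\le-\gamma q_1\}.$$
Fix $L$ so large that the following three statements hold.

1. $O_2$ misses the ball $|q|\le R$ and all the incoming segments. These lie in a bounded set independent of $L$.
2. $O_2$ misses the reflected rays from $Y\setminus W$. Their directions lie in $\overline N_{i+1}\subset\mathcal U(\gamma)$, so they satisfy $q_n>-\gamma q_1$ outside a bounded set independent of $L$.
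3. Each $M_j$ satisfies $q_n<-\gamma q_1$. This holds because $\alpha^*>\gamma$.

All rays leaving the floor with direction in $N^*$ or $N_{i+1}$ stay above it. Thus each trajectory from $Y\setminus W$ has exactly one reflection. The trajectory from $z_j$ reflects at $P_j$, $M_j$, $\bar P_j$, in this order, and arrives at $\iota\bar z_j$ at some time $t_j$. All these reflections are transversal.

By (6.3), all these paths lie in $\mathcal R_i$. For the returning half of a path, apply (6.3) starting from $\bar z_j$.

For large $T$, the billiard image of $Y\setminus W$ at time $T$ is a compact subset of $\mathcal B_{i+1}$. Let $Y'\subset\mathcal B_{i+1}$ be a compact neighbourhood of it. Let $K\subset\mathcal R_i$ be a compact neighbourhood of the positions of $Y$ and of all the paths, up to the times $T$ and $t_j$ respectively.

*Step 4: smoothing.* The function (6.4) vanishes outside $O$, and Lemma 6.1 applies to it. Fix $\sigma$ so small that, for the potential $V_i$:

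- the trajectories just considered stay in the interior of $K$;
- $Y\setminus W$ is sent into the interior of $Y'$ at time $T$;
- $|\Phi^{t_j}z_j-\iota\bar z_j|<\delta/4$ for all $j$.

By continuous dependence these properties persist for $V$ if $\varepsilon$ is small. This proves a).

If $z,\bar z\in Y$ have the same energy, their speeds differ by at most $2\varepsilon$, since $V_i=0$ at their positions. By compactness, for small $\varepsilon$ the pair $(z,\bar z)$ is within $3\delta/4$ of some $(z_j,\bar z_j)$. Then $\zeta=z_j$ and $\bar\zeta=\iota\Phi^{t_j}z_j$ satisfy b). ◇

## 7. A Non-Integrable Cone Potential

We shall use Whitney's approximation theorem [15] in the following form. Given a $C^2$ function on $\mathbb R^n$ and a positive continuous function $\epsilon$, there is a real analytic function whose derivatives of order at most 2 differ from those of the given function by less than $\epsilon(q)$ at every $q$.

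**Theorem 7.1 (Persistent Non-Integrability)** *Let $n\ge2$ and $\theta>\pi/2$. There are $V_*\in C^\infty(\mathbb R^n)$ and a positive continuous function $\epsilon$ such that every $C^2$ potential $V$ with*
$$|V-V_*|+|\nabla(V-V_*)|+\|\nabla^2(V-V_*)\|<\epsilon\quad\text{on }\mathbb R^n\tag{7.1}$$
*has the following properties.*

*i) $V$ is a cone potential of width less than $\theta$, without equilibria and unbounded above.*

*ii) There is a compact set $A\subset\mathbb R^{2n}$ of positive measure such that every continuous first integral is constant on each set $A\cap\{H=E\}$.*

*iii) On a subset of full measure in $A$, the gradient of every $C^1$ first integral is a multiple of $\nabla H$. In particular, the system is not integrable almost everywhere.*

*iv) The asymptotic velocity $p_+$ is discontinuous at every point of $A$.*

*There are real analytic potentials satisfying (7.1). For them, every real analytic first integral on $\mathbb R^{2n}$ is a function of $H$.*

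**Proof.** *Construction.* Choose $0<\alpha_0<1/10$ with $\pi/2+2\arcsin(3\sqrt2\,\alpha_0)<\theta$. Let $Y_0$ be a $0$-beam of positive measure $|Y_0|$. We apply Proposition 6.2 repeatedly, giving the index $i$ to the objects produced at stage $i$, and putting $Y_{i+1}=Y'$.

At stage $i$, let $\tau_i=T_0+\dots+T_{i-1}$. Choose $R_i$, increasing to infinity with $i$, so that the ball $|q|\le R_i-1$ contains $K_0,\dots,K_{i-1}$ and the positions of $Y_i$. Put
$$\Lambda_i=2+\max_{|q|\le R_i}\|\nabla^2(V_0+\dots+V_{i-1})\|,\qquad
\delta_i=2^{-i-2}\min\{|Y_0|,\ e^{-\Lambda_i\tau_i}\}.$$
Apply the proposition with $Y_i$, $R_i$ and $\delta_i$.

The sum $\sum_iV_i$ is locally finite, and it equals $V_i$ near $K_i$. Indeed, the earlier terms vanish on $\mathcal R_i$, and the later ones vanish on $|q|\le R_{i+1}$. On $K_i$ we also have $q_1>i$ and $q_n-q_1<-i$. In particular the family $\{K_i\}$ is locally finite.

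Choose a bounded smooth function $\vartheta$ with
$$\vartheta'<0,\qquad|\vartheta''|\le\tfrac14,\qquad|\vartheta|+2|\vartheta'|\le\varepsilon_i/2\ \text{ on }(-\infty,-i]\quad\forall i.$$
For instance, take $\vartheta(-\infty)=0$ and let $\vartheta'$ be a sum of translates of a bump function with sufficiently small negative coefficients. Define
$$V_*(q)=\sum_iV_i(q)+\vartheta(q_n-q_1).$$

Consider the open convex cone
$$\mathcal O=\{ae_n-be_1+v:\ a,b\ge0,\ \ |v|<3\alpha_0(a+b)\}.$$
It does not contain 0, and its closure has width less than $\theta$. The vector $e_n-e_1$ has positive scalar product with every nonzero vector of that closure.

By (6.4), $-\nabla V_i$ is a nonnegative combination of $(-\nabla h_i,1)$, $-e(\alpha_i^*)$ and $e_n+\gamma_ie_1$, all of which lie in $\mathcal O$. The last term of $V_*$ contributes a positive multiple of $e_n-e_1$. Hence $-\nabla V_*\in\mathcal O$ everywhere.

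Choose $\epsilon$ continuous and positive, with $\epsilon\le1/2$, with $\epsilon\le\varepsilon_i/2$ on $K_i$, and with $\epsilon(q)$ at most the distance from $-\nabla V_*(q)$ to the complement of $\mathcal O$. Let $V$ satisfy (7.1).

*Proof of i).* The forces of $V$ lie in $\mathcal O$, and $V$ is bounded below. Far enough down any vertical line, each of any finite number of the nonnegative terms $V_i$ is at least 3. So $V$ is unbounded above.

*Proof of ii).* Properties a) and b) hold for $V$ at every stage. Let
$$A=\{z:\ \Phi^{\tau_i}z\in Y_i\setminus W_i\ \ \forall i\ge0\}.$$
This set is compact. By a), $Y_0\setminus A$ is contained in $\bigcup_i\Phi^{-\tau_i}W_i$. The flow preserves measure, so
$$|A|\ge|Y_0|-\sum_i\delta_i\ge|Y_0|/2.$$

Take $z,\bar z\in A$ with equal energy. Apply b) to $\Phi^{\tau_i}z$ and $\Phi^{\tau_i}\bar z$, obtaining points $\zeta,\bar\zeta$. Put $z^i=\Phi^{-\tau_i}\zeta$ and $\bar z^i=\Phi^{-\tau_i}\bar\zeta$.

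On $[0,\tau_i]$ the trajectories of $z$ and $\bar z$ stay in $|q|\le R_i-1$. On $|q|\le R_i$ the vector field has Lipschitz constant at most $\Lambda_i$. Gronwall's inequality gives
$$|z^i-z|,\ |\bar z^i-\bar z|\le\delta_ie^{\Lambda_i\tau_i}\le2^{-i-2}.$$
The same bound keeps the nearby trajectories inside the larger ball. Since $\iota\Phi^{-t}=\Phi^t\iota$, we have proved that
$$z^i\to z,\qquad\bar z^i\to\bar z,\qquad\iota\bar z^i\ \text{ lies on the orbit of }z^i.\tag{7.2}$$
Any continuous first integral $F$ therefore satisfies $F(z)=F(\iota\bar z)$. Fixing $\bar z$ and varying $z$ proves ii).

*Proof of iii).* As there are no equilibria, $H$ can be used as a local coordinate. By the theorems of Fubini and Lebesgue, almost every $z\in A$ is a density point of $A\cap\{H=H(z)\}$ within its energy level. At such a point, ii) forces the derivatives of any $C^1$ first integral along that level to vanish.

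*Proof of iv).* Let $w=e_n-e_1\in\mathcal D$. We have $p\cdot w<0$ on every beam, and $\tau_i\to\infty$ because $q_1>i$ on $Y_i$. Hence $p_+(z)\cdot w\le0$ for $z\in A$.

Now use (7.2) with $\bar z=z$. By monotonicity,
$$p_+(z^i)\cdot w=p_+(\iota\bar z^i)\cdot w\ge-p(0,\bar z^i)\cdot w\longrightarrow-p(0,z)\cdot w>0.$$
So $p_+$ is discontinuous at $z$.

*The analytic case.* Whitney's theorem provides an analytic $V$ satisfying (7.1). If $F$ is an analytic first integral, then $dF\wedge dH$ vanishes on a set of positive measure, hence identically. It remains to see that the energy levels are connected.

Let $E>\inf V$. Any two points of $\{V\le E\}$ can be moved within this set along the direction $w\in\mathcal D^\circ$. By Lemma 2.1, once they have moved far enough, the segment between them also lies in the set. So $\{V\le E\}$ is connected. The level $\{H=E\}$ projects properly onto it, with fibres that are points or spheres $S^{n-1}$. Since $n\ge2$, the level is connected, and $F$ is constant on it. ◇

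The smooth potentials of Theorem 7.1 satisfy the hypotheses of Theorems 4.1 and 5.1. They are therefore densely integrable, and have a normal form outside $Z$. This shows that the exceptional sets in those theorems cannot be removed in general.

## 8. Examples

**Example 8.1** Let $v_1,\dots,v_N$ be nonzero vectors generating a cone that contains no line. Let $f_\alpha\in C^\infty(\mathbb R)$ be bounded below, with $f_\alpha'<0$. By Theorem 4.1,
$$V(q)=\sum_\alpha f_\alpha(q\cdot v_\alpha)$$
is densely integrable. It is integrable almost everywhere if $v_\alpha\cdot v_\beta>0$ for all $\alpha,\beta$. The functions $f_\alpha$ may be bounded, as with $f_\alpha=-\arctan$, and their derivatives need not tend to zero.

**Example 8.2** For $n\ge2$ and $0<a<1$, let
$$V(q)=\exp\bigl(-q_n-a\sqrt{1+|q'|^2}\bigr).$$
The width is $2\arctan a<\pi/2$, so Corollary 5.3 gives an analytic global normal form. No nonempty sublevel set lies in a half-space. Thus the potential is not convex, and it violates the confinement assumption of [3].

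Two questions are not decided here. The first is whether the "almost everywhere" assertion of Theorem 4.1 holds at width exactly $\pi/2$. The second is whether Hypothesis 3.1 can be dropped from its first assertion.
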